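\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\KP}{\mathcal{KP}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Coh}{\mathrm{Coh}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\coh}{\mathrm{coh}}
\newcommand{\wZ}{\widetilde{Z}}
\newcommand{\simto}{\xrightarrow{\ \sim\ }}

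\begin{document}

\title{Koszul-perverse sheaves and change of polarization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cautis and Williams attach to a reductive group $G$ and a representation $N$
a monoidal category whose simple objects give a canonical basis of the
quantized $K$-theoretic Coulomb branch. We prove, for all $G$ and $N$, that
the flavor-equivariant versions of this category and of this basis depend
only on the symplectic representation $N\oplus N^*$. In particular, for a
quiver gauge theory they do not depend on the orientation of the quiver. The
equivalence is a Fourier transform in odd variables.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Coulomb branches and their canonical bases}

Let $G$ be a connected complex reductive group and $N$ a finite-dimensional
representation of $G$. Braverman, Finkelberg and Nakajima \cite{BFN} define
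the Coulomb branch of $(G,N)$ by means of a convolution product on a space
$\cR_{G,N}$ lying over the affine Grassmannian. Cautis and Williams \cite{CW}
regard $\cR_{G,N}$ as a derived ind-scheme, and construct a $t$-structure on
its derived category of equivariant coherent sheaves. The heart $\KP_{G,N}$,
whose objects are the \emph{Koszul-perverse sheaves}, is a rigid monoidal
abelian category of finite length. The classes of its simple objects form the
\emph{canonical basis} of the quantized $K$-theoretic Coulomb branch.

\subsection{The problem of polarization}

In \cite{CW} the category $\KP_{G,N}$ is proposed as a definition of the
category of half-BPS line defects of a four-dimensional gauge theory. The
matter of this theory is the symplectic representation $N\oplus N^*$, of which
$N$ is only a polarization. The proposal therefore requires that the category
be unchanged when a summand of $N$ is replaced by its dual. This is not
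apparent from the definition, since the operation changes both the space and
the grading which enters the $t$-structure.

For the Coulomb branch itself this issue is well understood, see
\cite{BFN,Te1}, and there are constructions which need no polarization
\cite{BDFRT,Te2}. These results do not address Koszul-perverse sheaves or
their classes. For unframed quivers of finite type with strictly dominant
dimension vector, Cautis and Vasserot \cite{CV} have recently shown that the
simple objects categorify the dual canonical basis. To our knowledge the
question for the categories, and for the bases in general, has remained open.

\subsection{Independence of the polarization}

Write $N=N_1\oplus N_2$, and work equivariantly for a flavor torus which
scales the two summands separately. Our main result (Theorem~\ref{thm:main})
is a $t$-exact monoidal equivalence of derived categories, which restricts to
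a monoidal equivalence
\[
\KP_{G,\,N_1\oplus N_2}\ \cong\ \KP_{G,\,N_1\oplus N_2^*}. \leqno(\star)
\]
There is no hypothesis on $G$, $N_1$ or $N_2$, and any two polarizations of a
symplectic representation are related in this way. We also compute the induced
bijection between the two canonical bases.

For quiver gauge theories, $(\star)$ says that arrows can be reversed. This is
a Coulomb branch counterpart of Lusztig's theorem \cite{Lu} that the canonical
basis of a quantum group is independent of the orientation. The flavor torus
cannot be omitted in general (Remark~\ref{rk:flavor}), but it is not needed
when $N_1=0$, nor for unframed quivers whose underlying graph is a tree.

\subsection{The role of odd variables}

The proof has two steps. We identify the category of Cautis and Williams,
with its product, with an explicit category of modules over Clifford algebras.
These can be viewed as sheaves on the affine Grassmannian of the supergroup
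$G\ltimes\Pi N$, where $\Pi N$ is $N$ placed in odd degree. We then apply a
Fourier transform along $\Pi N_2$. Its compatibility with convolution is the
exponential of a quadratic operator, so that associativity can be checked by
hand.

The idea that a variant of linear Koszul duality \cite{MR1} turns
Koszul-perverse sheaves into perverse Clifford modules is due to Cautis and
Williams, who announce such a result in the introduction of \cite{CW}.
Proposition~\ref{prop:equivalence} is a form of that statement, which we prove
because we need an explicit functor. The dg-model for convolution recalled in
\S\ref{ss:reminder} is that of Mirkovi\'c and Riche \cite[\S4.1]{MR2}. They
show that a contravariant duality, which dualizes a whole vector bundle of
finite rank over a smooth proper variety, commutes with convolution;
associativity constraints are not considered there. The second step is an odd
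analogue of the Morita equivalence between the fusion categories of
$\Gamma\ltimes A$ and $\Gamma\ltimes\widehat A$, for a finite group $\Gamma$
acting on a finite abelian group $A$, see \cite{Na}.

\subsection{Organization of the paper}

Section~\ref{sec:fourier} constructs the odd Fourier transform over an
arbitrary ring, and Section~\ref{sec:loop} makes it equivariant over the loop
group. Section~\ref{sec:koszul} compares the resulting categories with those
of \cite{CW}. The main theorem is stated and proved in
Section~\ref{sec:main}.

\subsection{Notation}

We put $\cO=\C[[t]]$ and $\cK=\C((t))$. Representations of affine group
schemes are rational. Brackets are supercommutators, and tensor products of
supermodules obey the Koszul sign rule. An operator $f$ acting on the $i$-th
factor of a tensor product is written $f_i$. If $c$ is a family of operators
on $M$, then $M^c$ is their common kernel. Derived categories are regarded as
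triangulated categories. Monoidal functors are strong, and compatible with the
associativity and unit constraints.

\section{The Odd Fourier Transform}
\label{sec:fourier}

\subsection{Lattices and Fock modules}

Let $R$ be a commutative $\C$-algebra and $V=R((t))^n$. In this section tensor
products are over $R$. A \emph{lattice} is a submodule $L=gR[[t]]^n$ with
$g\in\mathrm{GL}_n(R((t)))$. We write $V^*$ for the continuous dual of $V$,
and $L^\perp\subset V^*$ for the annihilator of $L$. The latter is a lattice,
and $L^*=V^*/L^\perp$ is a free $R$-module.

By an \emph{action} of $V$, of $V^*$ or of a lattice on an $R$-supermodule $M$
we mean an $R$-linear family of pairwise anticommuting odd endomorphisms,
such that each element of $M$ is killed by an open submodule.

\begin{lem}
\label{lem:fock}
Let $c$ be an action of a lattice $L$ on $M$ and $x$ an action of $V^*$, with
$[c(l),x(\xi)]=\langle l,\xi\rangle$. For any complement $C$ of $L^\perp$ in
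$V^*$, the action $x$ induces an isomorphism $\Lambda C\otimes M^c\simto M$.
In particular $M\mapsto M^c$ is exact, and commutes with tensor products by
$R$-modules and with extension of scalars.
\end{lem}

\begin{proof}
Choose a topological basis $(l_k)$ of $L$, and let $(\xi^k)$ be the dual basis
of $C$. The operators $x(\xi^k)c(l_k)$ are commuting idempotents, and almost
all of them kill a given element. Hence $M=\bigoplus_I M_I$, where $I$ runs
over finite sets of indices and $M_I$ is the submodule on which the $k$-th
idempotent is $1$ for $k\in I$ and $0$ otherwise. We have
$M_\varnothing=M^c$, and $\prod_{k\in I}x(\xi^k)$ is an isomorphism
$M_\varnothing\to M_I$, with inverse $\pm\prod_{k\in I}c(l_k)$.
\end{proof}

The same proof applies to a free module of finite rank and its dual.

\subsection{Clifford modules and convolution}
\label{ss:local}

Let $L_0,L_1\subset V$ be lattices. We denote by $\cM_V(L_0,L_1)$ the category
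of $R$-supermodules $M$ with actions $a$ of $L_0$, $b$ of $L_1$ and $x$ of
$V^*$ such that
\[
[a(l),x(\xi)]=\langle l,\xi\rangle,\qquad
[b(l),x(\xi)]=\langle l,\xi\rangle,\qquad [a,b]=0,
\]
and which admit a \emph{level}. By this we mean a pair of lattices
$L_-\subset L_0\cap L_1$ and $L_+\supset L_0+L_1$ such that $a=b$ on $L_-$
and $x=0$ on $L_+^\perp$. One can think of $M$ as a sheaf on $\Pi V$ which is
equivariant under translations by $\Pi L_0$ and $\Pi L_1$.

Let also $\cC(L_0,L_1)$ be the category of supermodules with actions $a$ of
$L_0$ and $x$ of $L_1^\perp$ which satisfy
$[a(l),x(\xi)]=\langle l,\xi\rangle$, and which vanish on some $L_-$ and some
$L_+^\perp$ respectively.

\begin{lem}
\label{lem:morita}
The functor $M\mapsto M^b$ is an equivalence
$\cM_V(L_0,L_1)\simto\cC(L_0,L_1)$. The object $M$ has level $(L_-,L_+)$ if
and only if $a(L_-)$ and $x(L_+^\perp)$ kill $M^b$.
\end{lem}

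\begin{proof}
For $X$ in $\cC(L_0,L_1)$, consider $\Lambda V^*\otimes_{\Lambda L_1^\perp}X$.
Let $x$ act by multiplication, and set $b(l)=\iota_l\otimes1$ and
$a(l)=\iota_l\otimes1+1\otimes a(l)$, where $\iota_l$ is the contraction.
These operators are well defined and satisfy the required relations. By
Lemma~\ref{lem:fock} this construction is inverse to $M\mapsto M^b$. For
$l\in L_-$ and $\xi\in L_+^\perp$, the operators $a(l)-b(l)$ and $x(\xi)$
anticommute with $x(V^*)$. They therefore vanish on $M$ if and only if they
vanish on $M^b$.
\end{proof}

For $M_1\in\cM_V(L_0,L_1)$ and $M_2\in\cM_V(L_1,L_2)$ we set
\[
M_1\circ M_2:=(M_1\otimes M_2)^{b_1-a_2}.
\]
With the actions $a_1$, $b_2$ and $x_1+x_2$, this is an object of
$\cM_V(L_0,L_2)$; a common level of $M_1$ and $M_2$ is a level for it.
Lemma~\ref{lem:fock} applies to the pair $(b_1-a_2,x_1)$. It shows that both
bracketings of $M_1\circ M_2\circ M_3$ are equal to the common kernel of
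$b_1-a_2$ and $b_2-a_3$ in $M_1\otimes M_2\otimes M_3$.

\subsection{Compatibility of the transform with convolution}
\label{ss:transform}

On objects of $\cM_{V^*}(L_0^\perp,L_1^\perp)$ we write $\alpha,\beta,y$ in
place of $a,b,x$. By Lemma~\ref{lem:morita}, with the two lattices exchanged,
taking the kernel of $\alpha$ is an equivalence from this category to
$\cC(L_0,L_1)$; here $L_0$ acts by $y$ and $L_1^\perp$ acts by $\beta$. We
obtain an equivalence
\[
\cM_V(L_0,L_1)\simto\cM_{V^*}(L_0^\perp,L_1^\perp),\qquad
M\mapsto M^\sharp:=\Lambda V\otimes_{\Lambda L_0}M^b,
\]
which is characterized by the following properties:
\begin{equation}
\label{eq:sharp}
(M^\sharp)^\alpha=M^b,\qquad\text{and on this module}\quad
y|_{L_0}=a,\quad \beta=x|_{L_1^\perp}.
\end{equation}
If $M$ has level $(L_-,L_+)$, then $M^\sharp$ has level
$(L_+^\perp,L_-^\perp)$.

\begin{prop}
\label{prop:fourier}
There are natural isomorphisms
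$J:(M_1\circ M_2)^\sharp\simto M_1^\sharp\circ M_2^\sharp$. The two resulting
isomorphisms from $(M_1\circ M_2\circ M_3)^\sharp$ to
$M_1^\sharp\circ M_2^\sharp\circ M_3^\sharp$ coincide.
\end{prop}

\begin{proof}
It suffices to define $J$ on the kernels of $\alpha$, as an isomorphism in
$\cC(L_0,L_2)$. By \eqref{eq:sharp} both kernels are submodules of
$M_1\otimes M_2^\sharp$. They are described by the following table.
\[
\begin{array}{c|cc|cc}
 & \multicolumn{2}{c|}{\text{common kernel of}}
 & \multicolumn{2}{c}{\text{with actions}}\\
 & L_1 & L_1^\perp & L_0 & L_2^\perp\\ \hline
(M_1\circ M_2)^b & b_1-y_2 & \alpha_2 & a_1 & \beta_2+x_1\\
(M_1^\sharp\circ M_2^\sharp)^\alpha & b_1 & \alpha_2-x_1 & a_1+y_2 & \beta_2
\end{array}
\]

Let $(e_k)$ be the standard topological basis of $V$ and $(e^k)$ its dual. On
$M_1\otimes M_2^\sharp$ consider the even operator
\[
\Omega=\sum_k x_1(e^k)\,y_2(e_k).
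\]
Since $x_1$ and $y_2$ vanish on lattices $L_+^\perp$ and $L_-$, the sum is
finite. Its terms commute and have square zero, so $\Omega$ is nilpotent. It
is the action of the element of $(V^*/L_+^\perp)\otimes(V/L_-)$ given by the
natural map $L_+\to V/L_-$, hence it does not depend on the basis. It commutes
with $x_1$ and $y_2$, and
\begin{gather*}
[a_1(l),\Omega]=y_2(l),\qquad [b_1(l),\Omega]=y_2(l),\\
[\alpha_2(\xi),\Omega]=-x_1(\xi),\qquad[\beta_2(\xi),\Omega]=-x_1(\xi).
\end{gather*}
For each operator $f$ in the table we thus have
$e^{-\Omega}fe^{\Omega}=f+[f,\Omega]$, and this conjugation carries the first
row to the second. We define $J=e^{-\Omega}$.

Now let $m\in(M_1\circ M_2\circ M_3)^b\subset M_1\otimes M_2\otimes
M_3^\sharp$, and write $\Omega_{ij}=\sum_kx_i(e^k)y_j(e_k)$. The element
$e^{-\Omega_{23}}m$ lies in $M_1\otimes M_2^b\otimes M_3^\sharp$. This module
is stable under $\Omega_{13}$, and is also a submodule of
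$M_1\otimes M_2^\sharp\otimes M_3^\sharp$.

As $V^*$ acts on $M_1\circ M_2$ by $x_1+x_2$, the isomorphism obtained from
the bracketing $(M_1\circ M_2)\circ M_3$ sends $m$ to
\[
e^{-\Omega_{12}}e^{-\Omega_{13}-\Omega_{23}}m.
\]
For the other bracketing, note that
$J:(M_2\circ M_3)^\sharp\to M_2^\sharp\circ M_3^\sharp$ intertwines $y$ with
$y_2+y_3$. Hence $\id\otimes J$ intertwines $\Omega$ with
$\Omega_{12}+\Omega_{13}$, and the image of $m$ is
\[
(\id\otimes J)\,e^{-\Omega}m=e^{-\Omega_{12}-\Omega_{13}}e^{-\Omega_{23}}m.
\]
The two expressions agree, because $\Omega_{13}$ commutes with $\Omega_{12}$
and with $\Omega_{23}$.
\end{proof}

\subsection{The partial transform}
\label{ss:partial}

Suppose that $V=V'\oplus V''$ and that all lattices decompose as
$L_i=L_i'\oplus L_i''$. Put $V^\sharp=V'\oplus(V'')^*$ and
$L_i^\sharp=L_i'\oplus(L_i'')^\perp$.

An object of $\cM_V(L_0,L_1)$ is an object of $\cM_{V''}(L_0'',L_1'')$ with
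further actions $a',b',x'$ which anticommute with $a'',b'',x''$. These further
actions preserve $M^{b''}$, so they pass to
\[
M^\sharp:=\Lambda V''\otimes_{\Lambda L_0''}M^{b''}.
\]
This gives an equivalence
$\cM_V(L_0,L_1)\simto\cM_{V^\sharp}(L_0^\sharp,L_1^\sharp)$. The convolution
for $V$ is the kernel of $b_1'-a_2'$ in the convolution for $V''$, and the
operator $\Omega$ attached to $V''$ commutes with $a',b',x'$ on each factor.
Hence Proposition~\ref{prop:fourier} holds for this partial transform. In the
same way, any differential anticommuting with the actions passes to $M^\sharp$
and is respected by $J$.

All these constructions commute with extension and restriction of scalars, and
with transport by continuous automorphisms of $V'$ and $V''$ which preserve
the class of lattices.

\section{Clifford Modules on the Loop Group}
\label{sec:loop}

\subsection{The setting}
\label{ss:setting}

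Let $G$ be a connected reductive group, $F$ a torus, and $N=N_1\oplus N_2$ a
representation of $G\times F$. We fix central cocharacters $\eta_1,\eta_2$ of
$G\times F$ such that $\eta_i$ acts with weight $1$ on $N_i$ and trivially on
the other summand. For any pair of $G$-modules one can take $F=\Gm^2$. Set
\[
\Gamma=(G_\cK\rtimes\Gm)\times F,\qquad H=(G_\cO\rtimes\Gm)\times F,\qquad
\Gr=\Gamma/H,
\]
where $\Gm$ acts by loop rotation. We apply \S\ref{ss:partial} to $V=N_\cK$,
$V''=(N_2)_\cK$ and $L=N_\cO$. The cocharacters
\[
\eta=\eta_1\eta_2,\qquad\eta^\sharp=\eta_1\eta_2^{-1}
\]
are central in $\Gamma$, and act with weight $1$ on $V$ and on $V^\sharp$
respectively. We put $\varepsilon=\eta(-1)=\eta^\sharp(-1)$.

The residue pairing identifies $(V'')^*$ with $N_2^*\otimes\cK\,dt$. Let $q$
be the character by which $\Gamma$ acts on $dt$. After division by $dt$, the
pair $(V^\sharp,L^\sharp)$ becomes the pair attached to $N_1\oplus N_2^*$, with
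the action twisted by the automorphism
$\gamma\mapsto\gamma\,\eta_2(q(\gamma))^{-1}$ of $\Gamma$. This automorphism
preserves $H$, fixes $\eta^\sharp$ and induces the identity of $\Gr$. So
everything we say about $(V,L,\eta)$ applies to
$(V^\sharp,L^\sharp,\eta^\sharp)$.

\subsection{Equivariant modules}
\label{ss:equivariant}

Let $Z\subset\Gr$ be an $H$-stable closed subscheme of finite type. Its
preimage $\wZ\subset\Gamma$ is an affine scheme $\operatorname{Spec}R$. In
$V_R=N\otimes R((t))$ we have the lattices $L_0=N\otimes R[[t]]$ and
$L_1=\gamma L_0$, where $\gamma\in\Gamma(R)$ is the tautological point. The
group $H\times H$ acts on these data by
$(h,h')\cdot(\gamma,v)=(h\gamma h'^{-1},hv)$.

Consider the $H\times H$-equivariant objects of $\cM_{V_R}(L_0,L_1)$ whose
parity is given by the action of $(\varepsilon,\varepsilon)$. Let $\cM$ be the
union over all $Z$ of these abelian categories, and define $\cM^\sharp$
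similarly from $V^\sharp$. The \emph{weight} of an element refers to the
action of $(\eta,\eta)$, which is $R$-linear. We always choose levels of the
form $L_\pm=t^{\mp m}L_0$, and then speak of objects of level $m$. Using the
right copy of $H$, we identify equivariant $R$-modules with $H$-equivariant
quasi-coherent sheaves on $Z$.

Let $M_1,M_2\in\cM$ be defined over $Z_1,Z_2$. On $\wZ_1\times\wZ_2$ we have
the three lattices $L$, $\gamma_1L$ and $\gamma_1\gamma_2L$. Extending scalars
and transporting $M_2$ by $\gamma_1$, we can form
$M_1\circ M_2\subset M_1\otimes_\C M_2$. We put
\[
M_1*M_2:=(M_1\circ M_2)^H,
\]
where $H$ acts through its right action on $M_1$ and its left action on $M_2$.
Restriction of scalars along the multiplication of $\Gamma$ makes this an
object of $\cM$. Both bracketings of a triple product are equal to
$(M_1\circ M_2\circ M_3)^{H\times H}$.

By \S\ref{ss:partial} we have an equivalence $\cM\simto\cM^\sharp$,
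$M\mapsto M^\sharp$. The transform is exact and commutes with tensor products
by vector spaces, so it commutes with $H$-invariants.
Proposition~\ref{prop:fourier} therefore provides isomorphisms
\begin{equation}
\label{eq:globalJ}
(M_1*M_2)^\sharp\simto M_1^\sharp*M_2^\sharp,
\end{equation}
which are compatible with associativity.

In a complex of objects of $\cM$, we add the cohomological degree to the
parity, and we multiply $a,b,x$ by $(-1)^i$ in degree $i$. The differential is
then an odd operator which anticommutes with the actions. With this convention
$*$, $\sharp$ and \eqref{eq:globalJ} extend to bounded complexes.

\subsection{Coherence and perversity}

We call $M\in\cM$ \emph{coherent} if the sheaf $M^b$ on $Z$ is coherent, and
write $\cM_{\coh}$ for the category of coherent objects. By
Lemma~\ref{lem:morita}, objects of level $m$ over $Z$ are the same as
equivariant modules over a sheaf of Clifford algebras of finite rank. Each of
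them is the union of its coherent subobjects. Hence $D^b(\cM_{\coh})$ is the
full subcategory of $D^b(\cM)$ of complexes with coherent cohomology.

We use the perverse coherent $t$-structure
$({}^pD^{\le0},{}^pD^{\ge0})$ on $\Gr$, see \cite{AB,CW}. We only need to know
that it is defined by bounds on the degrees of the stalks and costalks of the
underlying complexes of $\cO_Z$-modules. Such conditions are Zariski local,
and are unaffected by tensoring with a vector bundle of positive rank.

\begin{lem}
\label{lem:perverse}
An object $M$ is coherent if and only if $M^\sharp$ is. For
$M\in D^b(\cM_{\coh})$, the complex $M^b$ lies in ${}^pD^{\le0}$, respectively
${}^pD^{\ge0}$, if and only if $(M^\sharp)^b$ does.
\end{lem}

\begin{proof}
Fix $Z$ and a level. Inside $M^\sharp$, the sheaf $M^b$ is the common kernel
of $b'$ and $\alpha$, while $(M^\sharp)^b$ is that of $b'$ and $\beta$. The
actions $\alpha$ and $\beta$ agree on $(L_+'')^\perp$. Let $K$ be the common
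kernel of $b'$ and $\alpha((L_+'')^\perp)$. The bundle $L_+''/L_-''$ acts on
$K$ by $y$. Locally on $Z$, choose splittings of its surjections onto
$L_+''/L_0''$ and $L_+''/L_1''$. The finite rank form of Lemma~\ref{lem:fock},
applied to $(\alpha,y)$ and to $(\beta,y)$, gives isomorphisms
\[
\Lambda(L_+''/L_0'')\otimes M^b\ \cong\ K\ \cong\
\Lambda(L_+''/L_1'')\otimes(M^\sharp)^b.
\]
They are functorial in $M$, and both claims follow.
\end{proof}

\subsection{Adapted objects}

Let $Y$ be a super representation of $H$ with an equivariant action $a$ of
$L$. For $M\in\cM$ put
\[
M\circ Y=(M\otimes_\C Y)^{b_1-a_2},
\]
where $L_1$ is identified with $N\otimes R[[t]]$ by $\gamma$. This is an exact
functor of $Y$ by Lemma~\ref{lem:fock}. We let $H$ act through its right
action on $M$ and its action on $Y$. We call $M$ \emph{adapted} if
$H^i(H,M\circ Y)=0$ for all $Y$ and all $i>0$.

\begin{lem}
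\label{lem:adapted}
\begin{enumerate}
\item If $M$ is adapted, then $M\otimes W$ is $H$-acyclic for every
representation $W$ of $H$.
\item If $M_1$ and $M_2$ are adapted, then so is $M_1*M_2$.
\item Every bounded complex in $\cM$ has a quasi-isomorphism to a bounded
complex of objects $M$ such that both $M$ and $M^\sharp$ are adapted.
\end{enumerate}
\end{lem}

\begin{proof}
$(1)$ Take $Y=\Lambda L^*\otimes W$, with $L$ acting by contraction.
Projection to $\Lambda^0L^*$ identifies $M\circ Y$ with $M\otimes W$.

$(2)$ The functor $T=(M_1\circ-)^H$ is exact and commutes with tensor products
by vector spaces. It therefore commutes with the cohomology of the Hochschild
complex of a second, commuting action of $H$. Since
$(M_1*M_2)\circ Y=T(M_2\circ Y)$, we get
$H^i(H,(M_1*M_2)\circ Y)=T(H^i(H,M_2\circ Y))=0$ for $i>0$.

$(3)$ Suppose that the complex is defined over $Z$, and let $n\ge\dim Z$. Let
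$T_0\subset H$ be the central torus generated by $\eta_1$ and $\eta_2$. Choose
an exact sequence $0\to\C\to I^0\to\dots\to I^n\to0$ of $H/T_0$-modules in
which $I^0,\dots,I^{n-1}$ are injective. These are also injective over $H$. We
tensor the complex with $I^\bullet$, on which only the right copy of $H$ acts.

For a term $M$ we have $(M\otimes I^j)\circ Y=(M\circ Y)\otimes I^j$, which is
injective for $j<n$. For $j=n$ its $i$-th cohomology group, $i>0$, is
$H^{i+n}(H,M\circ Y)$. This is the cohomology of a quasi-coherent sheaf on $Z$
in a degree larger than $\dim Z$, so it vanishes. The same argument applies to
$(M\otimes I^j)^\sharp=M^\sharp\otimes I^j$.
\end{proof}

\section{Koszul Duality and Convolution}
\label{sec:koszul}

\subsection{Reminder on Koszul-perverse sheaves}
\label{ss:reminder}

We recall the definitions of \cite{CW}. In that paper $F$ is the scaling
torus, or $\eta$ is central in $G$. The constructions use only the central
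cocharacter $\eta$, and are the same for a larger torus $F$.

The derived ind-scheme $\cR$ over $\Gr$ is defined by
$\cR/H=(L/H)\times_{V/\Gamma}(L/H)$. It is the union, over $Z$ and $m\gg0$, of
the derived intersections $L_0\times_{L_+}L_1$ over $Z$, where
$L_\pm=t^{\mp m}L_0$. Its bounded derived category of equivariant coherent
sheaves is
\begin{equation}
\label{eq:colimit}
\Coh^H(\cR)=\varinjlim_{Z,m}\ \Coh^H(Y_{Z,m}),\qquad
Y_{Z,m}=(L_0/L_-)\times_{L_+/L_-}(L_1/L_-).
\end{equation}
Here a sheaf on $Y_{Z,m}$ is pulled back to $L_0\times_{L_+}L_1$ and then
pushed forward to $\cR$.

Over $\wZ$, put $S_i=\Sym_R(L_i^*)$. The functions on $L_0\times_{L_+}L_1$
form the dg-algebra
\[
A=S_0\otimes_R\Lambda(V_R^*/L_+^\perp)\otimes_RS_1,\qquad
\deg\xi=-1,\quad d\xi=\xi|_{L_0}-\xi|_{L_1}.
\]
Objects of $\Coh^H(\cR)$ are thus represented by $H\times H$-equivariant
dg-modules over such algebras. Let $S=\Sym_\C(L^*)$. Both $S_0$ and $S_1$ are
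identified with $R\otimes S$, the second one by means of $\gamma$, so these
dg-modules are complexes of $S$-bimodules.

Convolution is defined by pullback and pushforward along the \v{C}ech nerve of
$L/H\to V/\Gamma$. The fibers of its $n$-th term are the derived zero loci of
the maps $L_0\oplus\dots\oplus L_n\to V^{n+1}/V$. In terms of dg-modules, the
$n$-fold convolution is therefore
\begin{equation}
\label{eq:star}
P_1\star\dots\star P_n=
R\Gamma\bigl(H^{n-1},\,P_1\otimes^{\mathbf L}_S\cdots\otimes^{\mathbf L}_SP_n\bigr),
\end{equation}
where an element of $V^*$ acts by the sum of its actions on the factors
(transported as in \S\ref{ss:equivariant}); compare \cite[\S4.1]{MR2}. The
associativity constraint identifies both bracketings of a triple product with
\eqref{eq:star} for $n=3$.

Finally, let $\omega:\Coh^H(\cR)\to\Coh^H(\Gr)$ be the pushforward to
$\Gr\times L$ followed by the restriction to the zero section. In other words
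$\omega(P)=\C\otimes_S^{\mathbf L}P$. Let $\mathrm{sh}$ be the autoequivalence
of $\Coh^H(\Gr)$ which applies $[-n]$ to the part of $\eta$-weight $n$. The
Koszul-perverse $t$-structure of \cite{CW} is the preimage of the perverse
$t$-structure under $\mathrm{sh}^{-1}\circ\omega$. Its heart $\KP$ is stable
under $\star$.

\subsection{The duality functor}

For a bounded complex $M$ in $\cM$ we set
\[
\kappa(M)=S_0\otimes_RM\otimes_RS_1,\qquad
d=d_M+\sum_ku^k\,a(u_k)-\sum_kw^k\,b(w_k).
\]
Here $(u_k)$ and $(w_k)$ are topological bases of $L_0$ and $L_1$, with dual
bases $(u^k)$ and $(w^k)$. The sums are finite on each element. The algebras
$S_i$ are in degree $0$, and the part of $M^i$ of weight $n$ is placed in
degree $i+n$. The parity is then the degree modulo $2$, the actions $a$ and
$b$ have degree $1$, and $x$ has degree $-1$.

We have $d^2=0$ and $[d,x(\xi)]=\xi|_{L_0}-\xi|_{L_1}$, so $\kappa(M)$ is an
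equivariant dg-module over $A$. The functor $\kappa$ is exact on $\cM$, hence
it preserves quasi-isomorphisms of bounded complexes.

Filter $M$ by the kernels of all products of $p$ operators $b(l)$, for
$p\ge1$. This gives an exhaustive filtration of $\kappa(M)$ whose
subquotients, as complexes of right $S$-modules, are induced from complexes of
vector spaces. The same holds on the left, using $a$. Hence tensor products
with $\kappa(M)$ over $S$ need not be derived.

\begin{lem}
\label{lem:koszul}
Let $K$ be a supermodule with actions $c$ and $x$ as in Lemma~\ref{lem:fock},
and with a differential $\partial$ which anticommutes with $c$. Let $(l_k)$ be
a topological basis of $L$ and $(l^k)$ its dual. Then the inclusion
\[
K^c\hookrightarrow\Bigl(K\otimes\Sym(L^*),\ \partial-\sum_kl^kc(l_k)\Bigr)
\]
is a quasi-isomorphism.
\end{lem}

\begin{proof}
Let $K_p$ be the kernel of all products of $p+1$ operators $c(l)$. It is
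stable under $\partial$. By Lemma~\ref{lem:fock}, the $K_p$ exhaust $K$, and
the products of $p$ operators $c(l)$ identify $K_p/K_{p-1}$ with the complex
$\Lambda^pL^*\otimes K^c$. Filter the right-hand side by the subcomplexes
$\sum_{p+r\le n}K_p\otimes\Sym^r(L^*)$. The $n$-th subquotient is the tensor
product of $K^c$ with the Koszul complex
$\bigoplus_{p+r=n}\Lambda^pL^*\otimes\Sym^r(L^*)$, which is contractible for
$n>0$.
\end{proof}

In particular $\omega\kappa(M)=M\otimes_RS_1$ is quasi-isomorphic to $M^b$
with the shifted grading:
\begin{equation}
\label{eq:omega}
\omega\,\kappa(M)\cong\mathrm{sh}(M^b).
\end{equation}

\begin{prop}
\label{prop:equivalence}
The functor $\kappa$ induces an equivalence
$D^b(\cM_{\coh})\simto\Coh^H(\cR)$.
\end{prop}

\begin{proof}
Fix $Z$ and $m$, and consider the vector bundles $E=L_0/L_-$ and
$U=L_1^\perp/L_+^\perp$ on $Z$. The functions on $Y_{Z,m}$ are given by the
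sheaf of dg-algebras
\[
B=\Sym(E^*)\otimes\Lambda U,\qquad d\xi=\xi|_E.
\]
Let $\mathrm{Cl}$ be the Clifford algebra of $E\oplus U$. By
Lemma~\ref{lem:morita}, $M\mapsto M^b$ identifies the objects of level $m$
over $Z$ with equivariant $\mathrm{Cl}$-modules. For a complex $X$ of such
modules, with the shifted grading, define a dg-module over $B$ by
\[
\bar\kappa(X)=\Sym(E^*)\otimes X,\qquad d=d_X+\sum_ku^ka(u_k),
\]
where $(u_k)$ is now a local basis of $E$.

The inclusion $S_0\otimes\Lambda U\subset A$ is a quasi-isomorphism, and so is
$S_0\otimes M^b\subset\kappa(M)$ by Lemma~\ref{lem:koszul}. Hence $\kappa(M)$
is the image of $\bar\kappa(M^b)$ under \eqref{eq:colimit}, compatibly with
the enlargement of $Z$ and $m$. On the other hand $D^b(\cM_{\coh})$ is the
direct limit of the bounded derived categories of coherent equivariant
$\mathrm{Cl}$-modules. It is therefore enough to show that $\bar\kappa$ is an
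equivalence from the latter category to $\Coh^H(Y_{Z,m})$.

For an equivariant dg-module $P$ over $B$, put
$\rho(P)=\Lambda E^*\otimes P$, with $E^*$ in degree $-1$. Write $\theta$ for
the multiplication by $E^*$ on the first factor, and define
\[
d=d_P-\sum_ku^k\iota_{u_k},\qquad a(l)=\iota_l,\qquad
x(\xi)=\theta(\xi|_E)+\xi,
\]
where $u^k$ and $\xi\in U$ act on $P$. The operators $a$ and $x$ anticommute
with $d$ and satisfy the Clifford relations. So $\rho(P)$ is a complex of
$\mathrm{Cl}$-modules.

The complex $\bar\kappa\rho(P)$ is obtained by tensoring $P$ with the Koszul
resolution of the diagonal of $E$. Multiplication is thus a $B$-linear
quasi-isomorphism $\bar\kappa\rho(P)\to P$.

On $\rho\bar\kappa(X)=\Lambda E^*\otimes\Sym(E^*)\otimes X$, let $a_X$ and
$x_X$ denote the actions on the last factor, and put
$\Theta=\sum_k\theta(u^k)\,a_X(u_k)$. The conjugation
$f\mapsto e^{-\Theta}fe^{\Theta}$ transforms $d$, $a(l)$ and $x(\xi)$ into
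\[
d_X-\sum_ku^k\iota_{u_k},\qquad\iota_l+a_X(l),\qquad x_X(\xi).
\]
It follows that $v\mapsto e^\Theta(1\otimes1\otimes v)$ is a
$\mathrm{Cl}$-linear quasi-isomorphism $X\to\rho\bar\kappa(X)$.

Now restrict, on both sides, to objects whose weights are bounded above. Both
functors preserve this condition, since $E^*$ has weight $-1$. On such objects
they preserve acyclicity, because the filtrations by the degree in
$\Sym(E^*)$ and in $\Lambda E^*$ are finite in each weight. So they induce
inverse equivalences between the corresponding derived categories. They also
preserve the property of having bounded coherent cohomology.

The resulting subcategories are the ones we want. For $\mathrm{Cl}$ this holds
because every module is the union of its coherent submodules. For $B$, note
that the part of $P$ of weight at most $n$ is a dg-submodule, and that it is
quasi-isomorphic to $P$ for $n\gg0$ if $P$ has bounded coherent cohomology.
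\end{proof}

\subsection{Compatibility with convolution}

\begin{prop}
\label{prop:convolution}
Let $M_1,M_2,M_3$ be bounded complexes of adapted objects with coherent
cohomology. Then $M_1*M_2$ has coherent cohomology, and there is a natural
isomorphism
\[
\kappa(M_1*M_2)\simto\kappa(M_1)\star\kappa(M_2).
\]
The two resulting isomorphisms from $\kappa(M_1*M_2*M_3)$ to
$\kappa(M_1)\star\kappa(M_2)\star\kappa(M_3)$ coincide.
\end{prop}

\begin{proof}
With tensor products over $\C$ we have
\[
\kappa(M_1)\otimes_S\kappa(M_2)=S\otimes M_1\otimes S\otimes M_2\otimes S.
\]
The part of the differential which involves the middle copy of $S$ is
$-\sum_kw^k(b_1-a_2)(w_k)$. Apply Lemma~\ref{lem:koszul} to
$K=S\otimes M_1\otimes M_2\otimes S$, with the actions $b_1-a_2$ and $x_1$. It
shows that inserting $1$ in the middle gives a quasi-isomorphism
\begin{equation}
\label{eq:inclusion}
S\otimes(M_1\circ M_2)\otimes S\hookrightarrow\kappa(M_1)\otimes_S\kappa(M_2).
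\end{equation}
This map is equivariant, and commutes with the functions on
$\wZ_1\times\wZ_2$, with the outer copies of $S$ and with $x_1+x_2$.

The terms of both complexes are acyclic for the middle copy of $H$, by the
definition of adapted objects and by Lemma~\ref{lem:adapted}(1). Here the
cohomology of $H$ is the cohomology of quasi-coherent sheaves on
$\wZ_1\times^H\wZ_2$. This scheme is affine over $Z_1$, so it has finite
cohomological dimension. Hence invariants compute $R\Gamma(H,-)$ for both
complexes, although they are unbounded. Taking invariants in
\eqref{eq:inclusion} and using \eqref{eq:star}, we get the desired
isomorphism. As $\star$ preserves $\Coh^H(\cR)$, the coherence of the
cohomology of $M_1*M_2$ follows from \eqref{eq:omega}.

By adjunction, each of the two isomorphisms for a triple product is determined
by an $H^2$-invariant morphism
\[
\kappa(M_1*M_2*M_3)\to\kappa(M_1)\otimes_S\kappa(M_2)\otimes_S\kappa(M_3).
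\]
In both cases this morphism is a composite of two maps \eqref{eq:inclusion}.
It is the inclusion which inserts $1$ in the two inner copies of $S$.
\end{proof}

\section{Change of Polarization}
\label{sec:main}

\subsection{The equivalence}

We keep the setting of \S\ref{ss:setting}. Let $\cR^\sharp$ and $\KP^\sharp$
be the space and the category attached to $(V^\sharp,L^\sharp,\eta^\sharp)$,
that is, to the representation $N_1\oplus N_2^*$.

By \cite{CW}, a simple object of $\KP$ is supported over the closure of one
orbit $H\cdot t^\lambda\subset\Gr$, where $\lambda$ is a dominant coweight.
Its restriction over this orbit is simple and determines it. As we recall in
\S\ref{ss:proof}, the fiber of this restriction over $t^\lambda$ is a shift of
the structure sheaf of the classical intersection $L\cap t^\lambda L$,
tensored with an irreducible representation $W$ of the stabilizer of
$t^\lambda$ in $H$. We denote the simple object by $\IC(\lambda,W)$, and its
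analogue in $\KP^\sharp$ by $\IC^\sharp(\lambda,W)$. The stabilizer has the
character
\[
\delta_\lambda=\det\bigl((N_2)_\cO\big/((N_2)_\cO\cap t^\lambda(N_2)_\cO)\bigr).
\]
Its restriction to the maximal torus of $G$ is
$\sum_\nu\max(\langle\lambda,\nu\rangle,0)\,\nu$, where $\nu$ runs over the
weights of $N_2$, counted with multiplicity.

\begin{thm}
\label{thm:main}
There is a monoidal equivalence of triangulated categories
\[
\Phi:\Coh^H(\cR)\simto\Coh^H(\cR^\sharp)
\]
with the following properties.
\begin{enumerate}
\item It is $t$-exact, and so restricts to a monoidal equivalence
$\KP\simto\KP^\sharp$.
\item For every character $\chi$ of $H$ we have
$\Phi(\cF\otimes\chi)\cong\Phi(\cF)\otimes\chi\,[2\langle\eta_2,\chi\rangle]$.
\item We have
$\Phi(\IC(\lambda,W))\cong\IC^\sharp(\lambda,W\otimes\delta_\lambda^{-1})$.
\end{enumerate}
\end{thm}

The proof is given in \S\ref{ss:proof}. We first draw some consequences.

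\begin{cor}
\label{cor:polarization}
Let $N$ and $N'$ be representations of $G$ such that
$N\oplus N^*\cong N'\oplus N'^*$. Then there are decompositions
$N=N_1\oplus N_2$ and $N'\cong N_1\oplus N_2^*$. With $F=\Gm^2$ scaling $N_1$
and $N_2$, the categories of Koszul-perverse sheaves of $(G,N)$ and $(G,N')$
are monoidally equivalent. The induced isomorphism of quantized $K$-theoretic
Coulomb branches is linear over the representation ring of $\Gm\times F$, and
identifies the canonical bases.
\end{cor}

\begin{proof}
Let $N_1$ be a largest common summand, so that $N=N_1\oplus N_2$ and
$N'\cong N_1\oplus N_2'$, where $N_2$ and $N_2'$ have no common constituent.
From $N_2\oplus N_2^*\cong N_2'\oplus N_2'^*$ we see that $N_2'$ embeds in
$N_2^*$, and that they have the same dimension. Now apply the theorem, with
loop rotation acting as in \S\ref{ss:setting}. Linearity holds because the
shift in $(2)$ is even.
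\end{proof}

The next statement concerns the categories $\KP_{G,N}$ exactly as they are
defined in \cite{CW}, with $F=\Gm$ scaling all of $N$.

\begin{cor}
\label{cor:quiver}
\begin{enumerate}
\item For all $G$ and $N$ there is a monoidal equivalence
$\KP_{G,N}\cong\KP_{G,N^*}$.
\item Let $G=\prod_i\mathrm{GL}_{n_i}$ and
$N=\bigoplus_{i\to j}\mathrm{Hom}(\C^{n_i},\C^{n_j})$ be attached to a quiver
whose underlying graph is a tree. Up to monoidal equivalence, $\KP_{G,N}$ does
not depend on the orientation.
\end{enumerate}
\end{cor}

\begin{proof}
$(1)$ Take $N_1=0$, $\eta_1$ trivial and $\eta_2=\eta$. Then compose $\Phi$
with the inversion of $F$.

$(2)$ For an arrow $e$, let $\zeta_e$ be the central cocharacter of $G$ which
scales $\C^{n_i}$ for the vertices $i$ lying on the same side of $e$ as its
head. It has weight $1$ on the summand of $e$ and weight $0$ on the others.
Let $N_2$ be the sum over the arrows to be reversed, let $\eta_2$ be the
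product of the corresponding $\zeta_e$, and let $\eta_1=\eta\eta_2^{-1}$.
Apply the theorem. The automorphism $(g,z)\mapsto(g\,\eta_2(z)^{-2},z)$ of
$G\times\Gm$ carries $\eta$ to $\eta^\sharp$, and so identifies $\KP^\sharp$
with $\KP_{G,N_1\oplus N_2^*}$.
\end{proof}

For an arbitrary quiver, framed or not, Theorem~\ref{thm:main} gives the same
conclusion when $F$ scales each arrow separately.

\begin{remark}
\label{rk:flavor}
We ignore loop rotation in the following two examples, where $G=\Gm$ has
tautological character $z$.
\begin{enumerate}
\item Let $N=N_2=\C$ and $\eta_2=\id$, with $F$ and $\eta_1$ trivial. The
classes $u,v$ of $\IC(\pm1,\C)$ satisfy $uv=1-z^{-1}$, while
$u^\sharp v^\sharp=1-z$. The theorem sends $u$ to $-z^{-1}u^\sharp$ and $v$ to
$v^\sharp$, in agreement with these relations.
\item A single scaling parameter $s$ is not enough in general. If $N$ has
weights $(1,1)$, the Coulomb branch is given by $uv=(1-z^{-1}s^{-1})^2$. If
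$N$ has weights $(1,-1)$, it is given by $uv=(1-z^{-1}s^{-1})(1-zs^{-1})$. The
first threefold is singular along a curve, and the second has isolated
singularities. They are two different specializations of the two-parameter
family to which Corollary~\ref{cor:polarization} applies.
\end{enumerate}
\end{remark}

\subsection{Proof of Theorem~\ref{thm:main}}
\label{ss:proof}

Let $\cA$ be the category of bounded complexes in $\cM$ with coherent
cohomology, all of whose terms $M$ are such that $M$ and $M^\sharp$ are
adapted. By Lemma~\ref{lem:adapted}(2), \eqref{eq:globalJ} and
Proposition~\ref{prop:convolution}, it is stable under $*$. By
Lemma~\ref{lem:adapted}(3), its localization at the quasi-isomorphisms is
$D^b(\cM_{\coh})$.

Let $\kappa^\sharp$ be the duality functor for $V^\sharp$. By
Proposition~\ref{prop:equivalence} and Lemma~\ref{lem:perverse}, the functors
\[
M\mapsto\kappa(M)\qquad\text{and}\qquad M\mapsto\kappa^\sharp(M^\sharp)
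\]
identify this localization with $\Coh^H(\cR)$ and with $\Coh^H(\cR^\sharp)$.
This defines an equivalence $\Phi$ such that
$\Phi\kappa(M)\cong\kappa^\sharp(M^\sharp)$.

For $M_1,M_2\in\cA$, Proposition~\ref{prop:convolution} and
\eqref{eq:globalJ} give isomorphisms
\[
\Phi(\kappa M_1\star\kappa M_2)\cong\kappa^\sharp\bigl((M_1*M_2)^\sharp\bigr)
\cong\kappa^\sharp(M_1^\sharp*M_2^\sharp)
\cong\Phi(\kappa M_1)\star\Phi(\kappa M_2).
\]
Their composite is natural on $\cA\times\cA$, so it descends to the
localization. Each of the three is compatible with associativity, hence so is
the composite. Since $\Phi$ is an equivalence which respects the products, it
sends the unit to a unit. Thus $\Phi$ is monoidal.

By \eqref{eq:omega}, the object $\kappa(M)$ lies in one half of the
Koszul-perverse $t$-structure if and only if $M^b$ lies in the corresponding
half of the perverse $t$-structure. The same holds for
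$\kappa^\sharp(M^\sharp)$ and $(M^\sharp)^b$. So $(1)$ follows from
Lemma~\ref{lem:perverse}.

By construction
$\kappa(M\otimes\chi)\cong\kappa(M)\otimes\chi\,[-\langle\eta,\chi\rangle]$,
and likewise for $\kappa^\sharp$ and $\eta^\sharp$. The transform $\sharp$
commutes with the twist by $\chi$, and
$\langle\eta,\chi\rangle-\langle\eta^\sharp,\chi\rangle=2\langle\eta_2,\chi\rangle$.
This proves $(2)$.

For $(3)$, note that $\sharp$, $\kappa$ and the proof of
Proposition~\ref{prop:equivalence} are compatible with restriction to
$H$-stable open subsets of $Z$. We may therefore work over the orbit of
$t^\lambda$. There an equivariant sheaf is determined by its fiber at
$t^\lambda$, and perverse sheaves are concentrated in one fixed degree. A
simple Koszul-perverse sheaf is thus given by an object $M$ of
$\cM_V(L,t^\lambda L)$ which is equivariant for the stabilizer, and simple as
such.

Put $E_\lambda=L/(L\cap t^\lambda L)=E_\lambda'\oplus E_\lambda''$. The
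radical of the quadratic form on $E\oplus U$ generates a nilpotent invariant
ideal of $\mathrm{Cl}$, so it acts by zero on $M^b$. The quotient algebra is
the Clifford algebra of $E_\lambda\oplus E_\lambda^*$. By
Lemma~\ref{lem:fock},
\[
M^b=\Lambda(E_\lambda^*)\otimes W,
\]
where $W$ is the common kernel of $a$ and $b$, and is irreducible. Then
$\kappa(M)\simeq S\otimes M^b$ is a shift of the Koszul resolution of
$L\cap t^\lambda L$ in $L$, tensored with $W$. So $W$ is the label of our
simple object.

For the same reason, the label of its image under $\Phi$ is the common kernel
of $a'$, $b'$, $\alpha$ and $\beta$ in $M^\sharp$. By \eqref{eq:sharp} this is
the subspace of $M^b$ killed by contraction with $E_\lambda'$ and by
multiplication by $(E_\lambda'')^*$. That subspace is
$\Lambda^{\mathrm{top}}(E_\lambda'')^*\otimes W=W\otimes\delta_\lambda^{-1}$,
as claimed. \qed

\end{document}
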